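\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A universal connectivity law]{A Universal Connectivity Law for Random Connection Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider connectivity of the random connection model on a general state space. The vertices form a Poisson process with $s$ points on average, and vertices $x,y$ are joined independently with probability $\phi(x,y)$. Suppose that $\phi$ is invariant under a transitive action of a compact connected Lie group, and let $\De$ be the mean degree. We prove the Erd\H{o}s--R\'enyi law
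$P(\mbox{connected})=\exp(-se^{-\De})+o(1)$
uniformly in the space, in its dimension and in $\phi$. The only condition is that an explicit number $\varpi\in(0,1]$, which measures how close the model is to a one-dimensional one, stays below a constant less than $1/2$. The value $1/2$ is best possible. In particular the law holds for every invariant connection function on every homogeneous space of a semisimple group, such as a sphere of any dimension $d\ge2$. For any value of $\varpi$, the critical mean degree lies asymptotically between $\log s$ and $\max\{1,2\varpi\}\log s$, and both bounds are attained. These results are derived from two minimum cut estimates that hold on an arbitrary measure space. The estimates also show that isolated vertices determine connectivity in one-dimensional models of unbounded range and in the scale-free random connection model.
\end{abstract}

\maketitle

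\section{Introduction}

In many models of wireless, social and information networks, each node has a random location or type, and links are formed with probabilities that depend on the types of their endpoints. A basic question is how many links are needed to make the network connected. For the Erd\H{o}s--R\'enyi graph with $s$ vertices and mean degree $\De$, the last obstacle to connectivity is an isolated vertex and the number of isolated vertices is nearly Poisson \cite{ER}. Hence
\begin{equation}\label{eq:ER}
P(\mbox{the graph is connected})=\exp(-se^{-\De})+o(1).
\end{equation}
Penrose \cite{Penrose1997} proved the same law, by very different arguments, for the random geometric graph on a torus of dimension $d\geq2$; see also \cite{GK}. On the circle the law is false, since gaps disconnect the graph until $\De\approx2\log s$.

All these graphs are random connection models, and the question of when isolated vertices govern connectivity has been studied one family at a time. For soft random geometric graphs in a cube of fixed dimension $d\ge2$, Penrose \cite{Penrose2016} gave a positive answer for a class of connection functions of bounded range. The class excludes, for example, power laws and indicators of annuli. Hu \cite{Hu} recently treated the hard random geometric graph on the sphere, uniformly in the dimension. Models built from a fixed kernel or graphon are studied in \cite{DF,GKP,HV}. On a general state space, Penrose \cite{Penrose2018} obtained a Poisson approximation for the number of isolated vertices under conditions that keep the connection function away from one. In one dimension, Wilsher, Dettmann and Ganesh \cite{WDG,WDG2} studied the isolated vertices, and found that for connection functions of unbounded support they dominate one competing obstacle, the uncrossed gaps.

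Our starting point is the work of Iyer and Jhawar \cite{IJ} on the scale-free random connection model. They proved a Poisson limit for the number of isolated vertices and a sufficient condition for connectivity. They left open whether the graph is connected once the isolated vertices have disappeared. The usual approach to such a question divides space into cells and counts contours, and so depends on the particular space and connection function.

We give an approach that uses neither cells nor contours, and use it to determine how far (\ref{eq:ER}) extends. For homogeneous models the answer is that one-dimensional structure is the only source of exceptions. We define a number $\varpi$ by projecting the connection function onto the circle quotients of the symmetry group, and prove that (\ref{eq:ER}) holds uniformly as long as $\varpi\le p<1/2$. No continuity, monotonicity or decay is assumed, and the space may change arbitrarily with $s$. For every $p>1/2$ there is a counterexample with $\varpi=p$. Even so, no homogeneous model needs a mean degree larger than $(2+o(1))\log s$. The underlying estimates need no symmetry, and they apply to the models of \cite{WDG} and \cite{IJ}. We do not treat boundary effects or higher connectivity.

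The main probabilistic step is a differential inequality for the number of large components as vertices are added. For random deletion of edges, bounds in terms of the minimum cut are classical \cite{LP,Alon,Karger}. For random deletion of vertices from a highly connected graph, bounds that are sharp up to constants were proved in \cite{CGGHK}. We need the exact constant. We obtain it from the Mecke formula, which converts edges leaving the neighbourhood of a component into single vertices that join two components. Small components are handled by a greedy procedure in the spirit of \cite{KW}.

The geometric step has two parts. One is Ruzsa's concavity argument \cite{Ruzsa} for Kemperman's inequality \cite{Kemperman}, in a truncated form like that of \cite{Tao}. The other is a lemma which says that an invariant pseudometric on a compact connected Lie group has at least quadratic volume growth, unless it nearly factors through a circle. Related structure theorems are due to Jing and Tran \cite{JT} for groups and to DeVos and Mohar \cite{DM} for graphs. We give a direct topological proof, based on the nesting argument from the theory of ends of groups.

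\section{The general random connection model}

Let $\bX$ be a standard Borel space with a measure $\mu$ of total mass $s<\infty$, and let $\phi:\bX\times\bX\to[0,1]$ be symmetric and measurable. For $0\le t\le1$, the vertices of the graph $G_t$ are the points of a Poisson process with intensity $t\mu$. Given these, each pair $x,y$ is joined independently with probability $\phi(x,y)$. We write $G=G_1$. Points are counted with multiplicity, and the empty graph is regarded as connected.

For a finite family $S$ of points put
\[
\phi_S(y)=1-\prod_{x\in S}(1-\phi(x,y)),\qquad u(S)=\int\phi_S\,d\mu .
\]
Thus $u(S)$ is the expected number of vertices adjacent to $S$. The function $u$ is increasing and submodular. The mean degree at $x$ is $\De(x)=u(\{x\})$, and we assume that $\De:=\inf_x\De(x)>0$. The number $D_0$ of isolated vertices of $G$ has mean
\[
\Lam=\int e^{-\De(x)}\mu(dx).
\]
Write $e(f,g)=\iint\phi(x,y)f(x)g(y)\,\mu(dx)\mu(dy)$. For $a,v>0$ define the \emph{minimum cut}
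\begin{equation}\label{eq:kappa}
\kappa(a,v)=\inf\left\{\int(1-f-g)\,d\mu+a\,e(f,g):\ f,g\ge0,\ f+g\le1,\ \int f\,d\mu\ge v,\ \int g\,d\mu\ge v\right\},
\end{equation}
with $\inf\emptyset=\infty$. It is nondecreasing in $a$ and $v$. When $f,g$ are indicators of two regions, we pay $1$ for each expected vertex outside both regions and $a$ for each expected edge between them. Finally let
\[
T(x,\rho)=\{z\in\bX: u(\{x,z\})\le\De+\rho\}.
\]
For small $\rho$, the points of this set have nearly the same neighbours as $x$.

We call the model \emph{homogeneous} if a compact connected Lie group $\Gamma$ of positive dimension acts continuously and transitively on $\bX$ and preserves $\mu$ and $\phi$. Lifting the points to $\Gamma$ does not change the law of the graph. So in this case we take $\bX=\Gamma$, with $\mu$ equal to $s$ times the Haar probability measure. We write $\phi(x,y)=\phi(x^{-1}y)$, where $\phi(h)=\phi(h^{-1})$. Then $\De(x)=\De=\int\phi\,d\mu$ and $\Lam=se^{-\De}$.

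A \emph{character} is a continuous homomorphism $\chi:\Gamma\to\bT=\bR/\bZ$, possibly trivial. Let $\phi_\chi(h)$ be the average of $\phi$ over the coset $h\ker\chi$. This is the probability that two vertices are adjacent, given only their images on the circle. Define
\begin{equation}\label{eq:varpi}
\varpi=\sup_\chi\frac{\int\phi_\chi^2\,d\mu}{\int\phi\,d\mu}\in(0,1].
\end{equation}

\section{Statements of main results}

The first two results hold for every random connection model. Put $\theta_a=1-a\log(1+1/a)$, and note that $\theta_a\to1$ as $a\to0$.

\begin{thm}\label{thm:cut}
Suppose $\De\ge1$, $0<a\le1$ and $0<v\le\De$. Then
\[
P(G\mbox{ is disconnected})\le4s\exp\left(-\frac{\theta_a}{2}\min\{\De-v,\ \kappa(a,v)\}\right).
\]
\end{thm}

Gaps on the circle show that the factor $1/2$ in the exponent cannot be improved. The next result says that isolated vertices are the only obstacle to connectivity if every other obstacle is a little more expensive.

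\begin{thm}\label{thm:criterion}
Let $0<\zeta\le1/3$, $0\le K\le1/(6\zeta)$ and $A\ge1$. Suppose that
\begin{enumerate}
\item[(C1)] $\mu(T(x,\rho))\le K\rho^2/\De$ for all $x\in\bX$ and $0\le\rho\le3\zeta\De$;
\item[(C2)] $\kappa(A/\De,\ \zeta\De/2)\ge(1+1/A)\De$;
\item[(C3)] $\kappa(A/\De,\ A\De)\ge(2+1/A)\De$.
\end{enumerate}
There are constants $C,c>0$, depending only on $\zeta$ and $A$, such that if $C\le\De\le s/C$, then the probability that $G$ has more than one component with at least two vertices is at most
\[
C\,\frac{\Lam+Kse^{-\De}}{\De}+Ce^{-(1+c)\De}\int\De(x)\,\mu(dx).
\]
\end{thm}

We now come to the main theorem. In all asymptotic statements $s\to\infty$, and the group and the connection function may depend on $s$ in any way.

\begin{thm}\label{thm:main}
Fix $p<1/2$, and consider homogeneous models that satisfy $\varpi\le p$ or $\De\ge3\log s$.
\begin{enumerate}[(i)]
\item There is a constant $C$, depending only on $p$, such that for every such model with $s\ge16$,
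\[
\left|P(G\mbox{ is connected})-\exp(-se^{-\De})\right|\le C\,\frac{\log\log s}{\log s}.
\]
\item Let $(\phi^r)_{0\le r\le1}$ be an increasing family of such connection functions. Suppose the mean degree is continuous in $r$, is at most $\frac12\log s$ at $r=0$, and is at least $3\log s$ at $r=1$. Give each pair of vertices an independent uniform label in $[0,1]$, and join $x,y$ at time $r$ if their label is at most $\phi^r(x,y)$. With probability tending to one, the graph is connected at exactly those times at which it has no isolated vertex.
\end{enumerate}
\end{thm}

The theorem covers the following classes for large $s$.
\begin{enumerate}[(a)]
\item \emph{Every connection function, if $\Gamma$ is semisimple.} The only character is the trivial one, so $\varpi=\De/s$. This includes every function of the distance on a sphere of any dimension $d\ge2$.
\item \emph{Every connection function bounded by $p$, on any group.} Here $\phi_\chi\le p$.
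\item \emph{Every connection function on $\bT^d$, $d\ge3$, with the symmetries of the cube.} The images of a nonzero frequency under these symmetries lie on at least $d$ lines through the origin. Parseval's identity then gives $\varpi\le1/d+\De/s$.
\item \emph{The functions $H(x/r_s)$ on $\bT^d=(-\frac12,\frac12]^d$, for fixed $d\geq 2$, a fixed even integrable $H$ with values in $[0,1]$, and $r_s\to0$.} Some coordinate is uniformly distributed on each coset of $\ker\chi$. So a cube of side $o(1)$ occupies a fraction $o(1)$ of every coset. Such a cube carries all but a fraction $o(1)$ of $\int\phi\,d\mu$, and hence $\varpi\to0$.
\end{enumerate}

The next result applies to all homogeneous models. Its last part shows that $1/2$ cannot be replaced by a larger number in Theorem~\ref{thm:main}. We write $\|x-y\|$ for the distance on a torus.

\begin{thm}\label{thm:window}
Fix $\ep\in(0,1)$ and consider any sequence of homogeneous models.
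\begin{enumerate}[(i)]
\item If $\De\le(1-\ep)\log s$, then $P(G\mbox{ is connected})\to0$.
\item If $\De\ge(1+\ep)\max\{1,2\varpi\}\log s$, then $P(G\mbox{ is connected})\to1$.
\item For $1/2\le p\le1$, the model on $\bT$ with $\phi(x,y)=p\one\{\|x-y\|\le r_s\}$ has $\varpi=p$. For this model $P(G\mbox{ is connected})\to0$ if $\De\le(1-\ep)2p\log s$.
\end{enumerate}
\end{thm}

Finally we apply Theorem~\ref{thm:criterion} to the models of \cite{WDG} and \cite{IJ}.

\begin{thm}\label{thm:appl}
\begin{enumerate}[(i)]
\item Let $H:[0,\infty)\to[0,1]$ be measurable with $0<\int H<\infty$, and let $\ell\in(0,\infty]$ be the Lebesgue measure of $\{H>0\}$. On $\bT$ take $\phi(x,y)=H(\|x-y\|/r_s)$ with $r_s\to0$. If $\ell>2\int H$, then (\ref{eq:ER}) holds. If $H$ is nonincreasing and $\ell<2\int H$, then (\ref{eq:ER}) fails for some choice of $r_s$.
\item Let $d\ge1$, $\eta>0$, $\alpha>d$ and $\alpha\beta>d$. Give the points of a Poisson process of intensity $s$ on $\bT^d$ independent weights with $P(W>w)=w^{-\beta}$ for $w\ge1$. Join $x,y$ with probability $1-\exp(-\eta W_xW_y(r_s/\|x-y\|)^\alpha)$. If $E[D_0]$ has a limit in $(0,\infty)$, then $P(G\mbox{ is connected})-P(D_0=0)\to0$.
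\end{enumerate}
\end{thm}

\section{Proofs}

The letters $C,c$ denote positive constants that may differ from line to line. We write $G_t+y$ for $G_t$ with an extra vertex at $y$, joined to the other vertices by the usual rule. We use repeatedly the Mecke formula
\[
E\sum_{x\in G_t}h(x,G_t)=t\int E\,h(x,G_t+x)\,\mu(dx)
\]
and its version for tuples of distinct vertices \cite[Chapter 4]{LastPenrose}. We also use the following consequence of (\ref{eq:kappa}). Suppose $f,g\ge0$ and $f+g\le1$, and put $b=\int(1-f-g)\,d\mu$. If $\int f\,d\mu$ and $\int g\,d\mu$ are both at least $L-b$, then
\begin{equation}\label{eq:star}
b+a\,e(f,g)\ge\min\{L-v,\ \kappa(a,v)\}.
\end{equation}
Indeed, either $b\ge L-v$ or both integrals exceed $v$.

\subsection{Proof of Theorem~\ref{thm:cut}}

Given $M>0$, call a component $S$ \emph{large} if $u(S)\ge M$ and \emph{small} otherwise. Let $N_t$ be the number of large components of $G_t$. Let $q_t(y)$ be the probability that an extra vertex at $y$ has no neighbour in a large component of $G_t$.

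\begin{lem}\label{lem:merge}
Let $a>0$, $0<v\le M$ and $k=\min\{M-v,\kappa(a,v)\}$. Then
\[
E(N_1-1)_+\le\int_0^1e^{-\theta_ak(1-t)/2}\int(1+a\De(y))\,q_t(y)\,\mu(dy)\,dt .
\]
\end{lem}

To deduce the theorem take $M=\De$. Every component is then large, and $q_t(y)=e^{-t\De(y)}$. Since $\theta_ak/2\le\De(y)/2$, the bound in the lemma is at most
\[
e^{-\theta_ak/2}\int\frac{2(1+a\De(y))}{\De(y)}\,\mu(dy)\le4se^{-\theta_ak/2}.
\]
This proves Theorem~\ref{thm:cut}. \qed

\medskip
\textbf{Proof of Lemma~\ref{lem:merge}.} Let $n(t)=E(N_t-1)_+$. Conditioning on the number of vertices and differentiating the resulting series gives
\[
n'(t)=\int E\big[(N(G_t+y)-1)_+-(N_t-1)_+\big]\,\mu(dy),
\]
where $N(\cdot)$ counts large components. Let $j(y)$ be the number of large components of $G_t$ adjacent to $y$. If $j(y)=0$, the increment above is at most $1$. Otherwise it equals $1-j(y)$. As $j-1\ge j/2$ for $j\ge2$,
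\begin{equation}\label{eq:ode}
n'(t)\le\int q_t\,d\mu-\frac{B}{2},\qquad\mbox{where}\quad B=\int E\big[j(y)\one\{j(y)\ge2\}\big]\,\mu(dy).
\end{equation}

We bound $B$ from below. Condition on $G_t$ and let $S$ be a large component. Let $f_S(x)$ be the conditional probability that an extra vertex at $x$ is adjacent to $S$ and to no other large component. Put $g_S=1-\phi_S$ and $b_S=\int(1-f_S-g_S)\,d\mu$. The function $1-f_S-g_S$ is the probability of being adjacent both to $S$ and to another large component, so $B=E\sum_Sb_S$. If there is a second large component $S'$, then
\[
\int f_S\,d\mu=u(S)-b_S\ge M-b_S,\qquad\int g_S\,d\mu\ge u(S')-\int\phi_S\phi_{S'}\,d\mu\ge M-b_S .
\]
Hence (\ref{eq:star}) gives
\begin{equation}\label{eq:kn}
k\,n(t)\le B+a\,E\sum_Se(f_S,g_S).
\end{equation}
Split $g_S=g^0+g_S'$, where $g^0$ is the conditional probability of being adjacent to no large component. Since $\sum_Sf_S\le1$,
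\begin{equation}\label{eq:g0}
E\sum_Se(f_S,g^0)\le\int\De(y)q_t(y)\,\mu(dy).
\end{equation}
We claim that
\begin{equation}\label{eq:key}
t\,E\sum_Se(f_S,g'_S)\le B.
\end{equation}
Given an extra vertex $y$, call a vertex $x$ of $G_t$ \emph{special} if
\begin{itemize}
\item $x$ is adjacent to $y$;
\item $x$ is adjacent to exactly one large component $S_x$ of $G_t-x$;
\item $y$ is adjacent to some large component of $G_t-x$, but not to $S_x$.
\end{itemize}
By the Mecke formula, the left side of (\ref{eq:key}) is the integral over $y$ of the expected number of special vertices.

Let $x$ be special. Its component in $G_t$ is large and adjacent to $y$. The component in the third condition is not adjacent to $x$, so it is a different large component of $G_t$. Thus $j(y)\ge2$. Now suppose that another special vertex $x'$ lies in the same component of $G_t$ as $x$. Since $x'$ is adjacent to $y$, we have $x'\notin S_x$. So $S_x\cup\{x\}$ lies in a single component of $G_t-x'$. This component is large and adjacent to $x'$, and therefore equals $S_{x'}$. But it contains the neighbour $x$ of $y$, which is a contradiction. There are therefore at most $j(y)\one\{j(y)\ge2\}$ special vertices, and (\ref{eq:key}) follows.

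Combining (\ref{eq:ode})--(\ref{eq:key}) we get
\[
n'(t)\le-\frac k2\,\frac{t}{t+a}\,n(t)+\int(1+a\De(y))q_t(y)\,\mu(dy).
\]
The function $t/(t+a)$ is increasing and has integral $\theta_a$ over $[0,1]$. Its integral over $[t,1]$ is therefore at least $\theta_a(1-t)$. As $n(0)=0$, integrating the differential inequality proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

In this subsection $a=A/\De$ and $M=(A+3)\De$, and we assume $\De\ge1$ and $s\ge2M+2\De$. We need two estimates on small components. The first does not use (C1)--(C3).

\begin{lem}\label{lem:greedy}
Let $\ep,v>0$ and $L\le2\De$. Let $F_0$ consist of one or two points, with $u(F_0)\ge L$. Add these points to $G_t$, omitting any edge between them. The probability that all of them lie in small components is at most
\[
C\De^C\exp\big(-t\,(\min\{L-v,\kappa(a,v)\}-\ep\De)\big),
\]
where $C$ depends only on $A$ and $\ep$.
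\end{lem}

\begin{lem}\label{lem:small}
Under (C1) and (C2) there are $C,c>0$, depending only on $\zeta$ and $A$, such that for all $y$ and $0<t\le1$,
\[
q_t(y)-e^{-t\De(y)}\le8K\min\Big\{1,\frac1{t\De}\Big\}e^{-t\De}\,\one\{\De(y)\le2\De\}+C\De^Ce^{-(1+c)t\De}.
\]
\end{lem}

We first complete the proof of the theorem. By the Mecke formula and Lemma~\ref{lem:small}, the expected number of non-isolated vertices in small components of $G$ is at most
\begin{equation}\label{eq:smallcount}
\int\big(q_1(y)-e^{-\De(y)}\big)\mu(dy)\le\frac{8Kse^{-\De}}{\De}+Cs\De^Ce^{-(1+c)\De}.
\end{equation}
Next apply Lemma~\ref{lem:merge} with $v=A\De$. By (C3) we have $k\ge(2+1/A)\De$. After decreasing $c$ we may assume that $c\le1$ and that $\theta_ak/2\ge(1+c)\De$ for all large $\De$. Observe that
\[
\int_0^1e^{-(1+c)\De(1-t)}e^{-tm}\,dt\le
\begin{cases}
2e^{-m}/(c\De)&\mbox{if }m\le(1+c/2)\De,\\
e^{-(1+c/2)\De}&\mbox{otherwise.}
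\end{cases}
\]
Use this with $m=\De(y)$, $m=\De$ and $m=(1+c)\De$, for the three terms that bound $q_t(y)$ in Lemma~\ref{lem:small}. Since $1+a\De(y)\le1+2A$ when $\De(y)\le2\De$, we obtain
\begin{equation}\label{eq:largecount}
E(N_1-1)_+\le C\,\frac{\Lam+Kse^{-\De}}{\De}+C\De^Ce^{-(1+c/2)\De}\int\De(y)\,\mu(dy).
\end{equation}
Add (\ref{eq:smallcount}) and (\ref{eq:largecount}), and decrease $c$ to absorb the powers of $\De$. This proves Theorem~\ref{thm:criterion}. \qed

\medskip
\textbf{Proof of Lemma~\ref{lem:greedy}.} Put $\delta=\ep/(2A(A+3))$, and for a finite family $F$ let
\[
Q_F=\{w\in\bX:u(F\cup\{w\})\le u(F)+\delta\De\}.
\]
Start from $F=F_0$. As long as some further vertex is adjacent to $F$ and lies outside $Q_F$, add one such vertex to $F$. On the event in the lemma, $F$ stays inside at most two small components, so $u(F)\le2M$. The procedure therefore stops after at most $2(A+3)/\delta$ steps.

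For fixed positions of the points of $F$, the probability that no other vertex outside $Q_F$ is adjacent to $F$ is $e^{-tb}$, where $b=\int_{Q_F^c}\phi_F\,d\mu$. Take $f=\phi_F\one_{Q_F}$ and $g=1-\phi_F$. Then
\[
\int(1-f-g)\,d\mu=b,\qquad\int f\,d\mu=u(F)-b\ge L-b,\qquad\int g\,d\mu\ge s-2M\ge L.
\]
Also $\int\phi(w,\cdot)g\,d\mu=u(F\cup\{w\})-u(F)$. Hence $a\,e(f,g)\le a\delta\De\cdot2M=\ep\De$, and (\ref{eq:star}) gives $b\ge\min\{L-v,\kappa(a,v)\}-\ep\De$.

Now use the Mecke formula to sum over the ordered list of added vertices. Each is adjacent to the family $F'$ that precedes it, and so contributes a factor at most $u(F')\le2M$. The list has bounded length, and the lemma follows. \qed

\medskip
\textbf{Proof of Lemma~\ref{lem:small}.} The left side is the probability that $y$ has a neighbour and that all its neighbours lie in small components of $G_t$. If $\De(y)>3\De$, keep each edge at $y$ independently with probability $3\De/\De(y)$. The thinned vertex is isolated with probability $e^{-3t\De}$, which is covered by the last term of the bound. It satisfies (C1), because the sets concerned are empty. So we may assume $\De\le\De(y)\le3\De$.

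Let $\cC$ be the union of the components of $G_t$ adjacent to $y$, and let $x$ be a neighbour of $y$. Submodularity gives $u(\{y,z\})\le u(\{y,x\})+u(\{x,z\})-\De$. Therefore one of the following three cases occurs. In each we use that $\mu(T(\cdot,\rho))\le\rho/2$ for $\rho\le3\zeta\De$, by (C1).

\emph{Case 1: $\cC\subset T(y,3\zeta\De)$.} This requires $\De(y)\le2\De$. Put $\rho(z)=u(\{y,z\})-\De$, and let $z$ maximize $\rho$ over $\cC$. Every other vertex adjacent to $y$ or $z$ lies in $T(y,\rho(z))$. By the Mecke formula and (C1), this case has probability at most
\[
te^{-t\De}\int_{T(y,3\zeta\De)}e^{-t\rho(z)/2}\mu(dz)\le te^{-t\De}\int_0^\infty\frac t2e^{-t\rho/2}\,\frac{K\rho^2}{\De}\,d\rho=\frac{8K}{t\De}e^{-t\De}.
\]
The left side is also at most $Kt\De e^{-t\De}$, which gives the required bound when $t\De\le1$.

\emph{Case 2: $\cC\setminus\{x\}\subset T(x,\zeta\De)$ and $x\notin T(y,2\zeta\De)$.} Now $u(\{x,y\})>(1+2\zeta)\De$, and every other vertex adjacent to $x$ or $y$ lies in $T(x,\zeta\De)$. Summing over the neighbour $x$, we see that this case has probability at most $3\De e^{-(1+\zeta)t\De}$.

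\emph{Case 3: some $z\in\cC\setminus\{x\}$ lies outside $T(x,\zeta\De)$.} Choose such a $z$ at least graph distance from $y$. Then $z$ is adjacent to $y$, to $x$, or to a vertex $z'\in T(x,\zeta\De)$. We have $\De(x)\le M$ and $\De(z')\le2\De$. So the expected number of choices of $x,z$ and, where needed, $z'$ with these adjacencies is at most $3\De(3\De+M+\De^2)$. The vertices $x,z$ remain in small components if we delete $z'$ and any edge between $x$ and $z$. Given the positions, this last event is independent of the adjacencies just listed. Apply Lemma~\ref{lem:greedy} with $F_0=\{x,z\}$, $L=(1+\zeta)\De$, $v=\zeta\De/2$ and $\ep=\frac12\min\{\zeta/2,1/A\}$. By (C2), this case has probability at most $C\De^Ce^{-(1+\ep)t\De}$. \qed

\subsection{Isoperimetry on Compact Groups}

In this subsection the model is homogeneous. Our aim is to verify (C1)--(C3). For measurable $B\subset\Gamma$ and $0\le v\le s$ put
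\[
\nu_y(B)=\int_B\phi(x^{-1}y)\,\mu(dx),\qquad\Phi(B)=\int\min\{1,a\nu_y(B)\}\,\mu(dy)-\mu(B),\qquad I(v)=\inf_{\mu(B)=v}\Phi(B).
\]

\begin{lem}\label{lem:concave}
Suppose $a\De\ge1$. Then $I$ is concave and nonnegative, and $I(v)\ge\De-1/a$ for $1/a\le v\le s-\De+1/a$. Moreover
\begin{equation}\label{eq:kappaI}
\kappa(a,v)\ge\inf_{v\le v'\le s/2}I(v')\qquad\mbox{and}\qquad\kappa(a,1/a)\ge\min\{\De-1/a,\ s/2\}.
\end{equation}
\end{lem}

\textbf{Proof of Lemma~\ref{lem:concave}.} The functional $\Phi$ is submodular and invariant under left translations. It is Lipschitz with respect to the measure of the symmetric difference, so $I$ is continuous. Let $\mu(B)=v\in(0,s)$. The function $\ga\mapsto\mu(B\cap\ga B)$ is continuous on the connected group $\Gamma$, equals $v$ at the identity, and has average $v^2/s$. It therefore takes the value $v-h$ for every $0\le h\le v-v^2/s$. Since $\Phi(B\cap\ga B)+\Phi(B\cup\ga B)\le2\Phi(B)$, we get $I(v-h)+I(v+h)\le2I(v)$ for these $h$. So $I$ is concave.

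If $\mu(B)=v\le1/a$, then $a\nu_y(B)\le1$ for all $y$, and so $I(v)=(a\De-1)v$. If $\mu(B)=v\ge s-\De+1/a$, then $a\nu_y(B)\ge1$ for all $y$, and so $I(v)=s-v$. Concavity now gives both lower bounds on $I$.

Let $f,g$ be as in (\ref{eq:kappa}). By symmetry assume $v':=\int f\,d\mu\le s/2$. For fixed $g$, the expression in (\ref{eq:kappa}) is affine in $f$. Among all functions $0\le f\le1$ with integral $v'$, it is minimized by an indicator $\one_B$. Its value there is
\[
\int\big(1-g(y)+g(y)\,a\nu_y(B)\big)\,\mu(dy)-v'\ge\Phi(B).
\]
This proves the first bound in (\ref{eq:kappaI}). The second follows from the first and the bounds on $I$ just obtained. \qed

\medskip
A \emph{seminorm} on $\Gamma$ is a continuous function $|\cdot|\ge0$ with $|1|=0$, $|h^{-1}|=|h|$ and $|hh'|\le|h|+|h'|$. It defines the left-invariant pseudometric $|x^{-1}y|$. Its volume function and its \emph{width} are
\[
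\cV(r)=\mu\{h:|h|\le r\},\qquad w=\inf_\chi\ \max_{h\in\ker\chi}|h|.
\]

\begin{lem}\label{lem:growth}
There is an absolute constant $C$ such that, for every seminorm and all $0<r\le R$,
\begin{enumerate}[(i)]
\item $\cV(r)\le C(r/R)\,\cV(R)$ if $R\le\max_\Gamma|\cdot|$;
\item $\cV(r)\le C(r/R)^2\,\cV(R)$ if $R\le w$.
\end{enumerate}
\end{lem}

\textbf{Proof of Lemma~\ref{lem:growth}.} We may assume $r\le R/2$. If $\{|h|\le R/2\}$ contains $n$ points at mutual distances at least $3r$, then $n\cV(r)\le\cV(R)$. As $\Gamma$ is connected, there is a point of seminorm $3jr$ for each integer $0\le j\le R/(6r)$. This proves (i). For (ii) we prove the following.

\smallskip
\emph{Claim. If $0<\sigma\le w/2$, then $\{|h|=\sigma\}$ contains a connected set of diameter at least $\sigma/2$.}
\smallskip

Here connectedness refers to the topology of $\Gamma$ and diameter to the pseudometric. Such a set contains at least $\sigma/(9r)$ points at mutual distances at least $3r$. Taking values of $\sigma$ in $[R/4,R/2]$ with spacing $3r$ gives $n\ge(R/r)^2/432$, which proves (ii).

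To prove the claim, lift the seminorm to the universal cover $Y$ of $\Gamma$. It suffices to find the set in $Y$. Recall that $Y=Y_0\times\bR^m$ for some compact group $Y_0$ and some $m\ge0$.

\emph{Step 1: a connected separator.} Let $U_0$ be the component of $\{|h|<\sigma\}$ containing $1$. Let $V_0$ be a component of $Y\setminus\overline{U_0}$ containing a point of seminorm at least $2\sigma$. The sets $U=Y\setminus V_0$ and $V=\overline{V_0}$ are closed and connected, and they cover $Y$. Their intersection $\Sigma$ is nonempty and lies in $\{|h|=\sigma\}$.

The set $\Sigma$ is connected. Otherwise there is a continuous $\vartheta:Y\to[0,1]$ with $\vartheta(\Sigma)=\{0,1\}$. The map equal to $e^{i\pi\vartheta}$ on $U$ and to $e^{-i\pi\vartheta}$ on $V$ is continuous. As $Y$ is simply connected, it has a continuous argument $\lambda$. Then $\lambda-\pi\vartheta$ is constant on $U$ and $\lambda+\pi\vartheta$ is constant on $V$. So $\vartheta$ is constant on $\Sigma$, a contradiction.

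Suppose that $\Sigma$ has diameter $\rho<\sigma/2$. Translate $U,V,\Sigma$ on the left so that $1\in\Sigma$, and put $\Omega=\{\ga:|\ga|>2\rho\}$. Each of $U,V$ contains a point at distance at least $\sigma$ from $\Sigma$. Hence $\Omega\cap U=\Omega\setminus V$ and $\Omega\cap V=\Omega\setminus U$ are nonempty open sets.

\emph{Step 2: nesting.} For $\ga\in\Omega$, let $E(\ga)$ be the one of $U,V$ that does not contain $\ga$. A connected set that contains $\ga$ and avoids $\Sigma$ also avoids $E(\ga)$. The set $\ga\Sigma$ avoids $\Sigma$, because $|\ga|>2\rho$, and so it avoids $E(\ga)$. Thus $\ga^{-1}E(\ga)$ is a connected set that avoids $\Sigma$. It contains $\ga^{-1}$, so it avoids $E(\ga^{-1})$. We have shown that
\begin{equation}\label{eq:nest}
E(\ga)\cap\ga E(\ga^{-1})=\emptyset\qquad\mbox{for all }\ga\in\Omega.
\end{equation}
Let $\cS=\{\ga\in Y:\ga U\cap V=\emptyset\}$. Its elements map $U$ into $U$, so it is a semigroup, and $1\notin\cS$. By (\ref{eq:nest}), $\cS$ contains the open set
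\[
\Omega^+=\{\ga\in\Omega:\ga\in U,\ \ga^{-1}\in V\}.
\]
If $\Omega^+$ is empty, then (\ref{eq:nest}) gives $\ga_1V\cap V=\emptyset$ for $\ga_1\in\Omega\cap U$, and $\ga_2U\subset V$ for $\ga_2\in\Omega\cap V$. Then $\cS$ contains all the products $\ga_1\ga_2$. In either case the interior $\cS^\circ$ of $\cS$ is nonempty.

For any $h\in\cS^\circ$, choose a conjugation-invariant open neighbourhood $O$ of $1$ with $hO\subset\cS$. Then
\begin{equation}\label{eq:powers}
h^nO^n=O^nh^n\subset\cS\qquad\mbox{for all }n\ge1,
\end{equation}
and every compact subset of $Y$ lies in $O^n$ for large $n$. So for any $\ga\in Y$, the elements $h^n$, $\ga^{-1}h^n$ and $h^n\ga$ belong to $\cS$ for large $n$. It follows that $h^nU\subset U\cap\ga U$ and $h^{-n}V\subset V\cap\ga V$. Both intersections are thus nonempty, and (\ref{eq:nest}) forces $E(\ga)\ne E(\ga^{-1})$ for $\ga\in\Omega$. Hence $\Omega=\Omega^+\cup(\Omega^+)^{-1}$.

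\emph{Step 3: a character.} No $h\in\cS^\circ$ lies in $Y_0$. Indeed, otherwise $h^{-n}\in Y_0\subset O^n$ for large $n$, and (\ref{eq:powers}) would give $1\in\cS$. So the projection of $\cS^\circ$ to $\bR^m$ is a nonempty open additive semigroup that does not contain $0$. In particular $m\ge1$. Its convex hull does not contain $0$ either, since by openness a vanishing convex combination could be perturbed to one with rational coefficients. Some linear functional is therefore positive on it. This gives a continuous homomorphism $\tau:Y\to\bR$ that is positive on $\Omega^+$.

By Step 2, $\tau$ does not vanish on $\Omega$, so $|\cdot|\le2\rho$ on $\ker\tau$. The closure of the image of $\ker\tau$ in $\Gamma$ is a closed normal subgroup of codimension at most one. It is thus the kernel of a character. Hence $w\le2\rho<\sigma$, a contradiction. This proves the claim. \qed

\medskip
We apply Lemma~\ref{lem:growth} to two seminorms. One is built from $\phi$ and the other from a set with small boundary.

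\begin{lem}\label{lem:twins}
There is an absolute constant $K$ such that, if $\varpi\le1/2$, then $\mu(T(x,\rho))\le K\rho^2/\De$ for all $x$ and all $0\le\rho\le\De/4$.
\end{lem}

\begin{lem}\label{lem:iso}
For every $\ep>0$ there is $A_0\ge6$, depending only on $\ep$, with the following property. If $\varpi\le p$ with $1/3\le p\le1$, and if $a\ge A_0/\De$ and $A_0\De\le v\le s/2$, then $I(v)\ge(1-\ep)\De/p$.
\end{lem}

\textbf{Proof of Lemma~\ref{lem:twins}.} By invariance take $x=1$. Put
\begin{equation}\label{eq:J}
J(z)=\int\phi(y)\phi(z^{-1}y)\,\mu(dy),\qquad\delta(z)=\De-J(z)=u(\{1,z\})-\De.
\end{equation}
Note that $\int J\,d\mu=\De^2$. Consider the seminorm $|z|=\frac12\int|\phi(z^{-1}y)-\phi(y)|\,\mu(dy)$. As $0\le\phi\le1$, we have $|z|\le\delta(z)\le\delta(1)+|z|$. The Cauchy--Schwarz inequality gives $\delta(z)\ge\delta(1)$. So we may assume $\delta(1)\le\De/4$, since otherwise $T(1,\rho)$ is empty.

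The average of $J$ over $\ker\chi$ is $\int\phi_\chi^2\,d\mu\le\De/2$. Hence some $z\in\ker\chi$ has $\delta(z)\ge\De/2$, and so $|z|\ge\De/4$. Thus $w\ge\De/4$. Also $|z|\le\De/4$ implies $J(z)\ge\De/2$, so $\cV(\De/4)\le2\De$ by Markov's inequality. Since $\mu(T(1,\rho))\le\cV(\rho)$, the lemma follows from Lemma~\ref{lem:growth}(ii) with $R=\De/4$. \qed

\medskip
\textbf{Proof of Lemma~\ref{lem:iso}.} We may assume $\ep<1$. Let $\mu(B)=v$, and assume $\Phi(B)\le3\De$, as otherwise there is nothing to prove. Consider the seminorm $|h|=\mu(B\setminus Bh)$. We first show that its width is $O(\De)$.

Let $B^+=\{y:a\nu_y(B)\ge1\}$ and
\[
e_0=\int_{\Gamma\setminus B^+}\nu_y(B)\,\mu(dy)=\int\phi(h)\,\mu(Bh\setminus B^+)\,\mu(dh).
\]
Then $\Phi(B)=\mu(B^+)-v+ae_0$ and $v\De\le\mu(B^+)\De+e_0$. Since $a\ge2/\De$, it follows that $e_0\le3\De^2$ and $\mu(B^+)\le v+3\De$. By Markov's inequality, the set $Z=\{h:\mu(Bh\setminus B^+)\le6\De\}$ satisfies $\mu(Z)\ge\int_Z\phi\,d\mu\ge\De/2$. For $h,h'\in Z$,
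\[
|h'h^{-1}|=\mu(Bh\setminus Bh')\le\mu(Bh\setminus B^+)+\mu(B^+\setminus Bh')\le6\De+9\De.
\]
Hence $\cV(15\De)\ge\De/2$.

On the other hand $\int\mu(B\cap Bh)\,\mu(dh)=v^2$. This gives $\cV(v/2)\le2v$ and, as $v\le s/2$, also $\max|\cdot|\ge v/2$. Put $R=\min\{w,v/2\}$. If $R\ge15\De$, the two parts of Lemma~\ref{lem:growth} give
\[
\De/2\le\cV(15\De)\le C(\De/R)^2\,\cV(R)\le C\De^2/R.
\]
So $R\le C_1\De$ for an absolute constant $C_1$. If $A_0>2C_1$, then $w\le C_1\De$, and we can fix a character $\chi$ with $|\cdot|\le2C_1\De$ on $\ker\chi$.

Let $f$ be the average of $\one_{Bh}$ over $h\in\ker\chi$. Then $\int|f-\one_B|\,d\mu\le4C_1\De$. Since $\ker\chi$ is normal, $f$ is also the average of $\one_{hB}$. Put $B_\tau=\{f>\tau\}$. For any finite measure $\nu$,
\[
\int_0^1\min\{1,\nu(f>\tau)\}\,d\tau=\sup\left\{\int fg\,d\nu:\ 0\le g\le1,\ \int g\,d\nu\le1\right\}.
\]
The right side is at most the average of $\min\{1,\nu(hB)\}$ over $h\in\ker\chi$. Take $\nu=a\nu_y$, integrate over $y$, and use $\Phi(hB)=\Phi(B)$. This yields
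\begin{equation}\label{eq:sym}
\int_0^1\Phi(B_\tau)\,d\tau\le\Phi(B).
\end{equation}

Each $B_\tau$ is a union of cosets of $\ker\chi$, so $\Phi(B_\tau)$ is unchanged when $\phi$ is replaced by $\phi_\chi$. Since $\min\{1,2x\}\ge2x-x^2$,
\[
\int\min\{1,2\phi_\chi/p\}\,d\mu\ge\frac{2\De}p-\frac{\varpi\De}{p^2}\ge\frac\De p.
\]
Hence there is a connection function $\psi$ with $\int\psi\,d\mu=\De/p$ and $\phi_\chi\ge p\psi/2\ge\psi/6$. For $\ep/4\le\tau\le1-\ep/4$ we have $|\mu(B_\tau)-v|\le16C_1\De/\ep$. So $6/a\le\mu(B_\tau)\le s-3\De$ if $A_0$ is large. Lemma~\ref{lem:concave}, applied to $\psi$ and $a/6$, gives $\Phi(B_\tau)\ge\De/p-6/a$ for these $\tau$. For all other $\tau$ we have $\Phi(B_\tau)\ge0$. By (\ref{eq:sym}),
\[
\Phi(B)\ge(1-\ep/2)\left(\frac\De p-\frac{6\De}{A_0}\right)\ge(1-\ep)\frac\De p
\]
when $A_0$ is large. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $s$ is large and that $p\ge1/3$. We begin with three estimates that hold for every homogeneous model.

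First, use Theorem~\ref{thm:cut} and (\ref{eq:kappaI}) with $a=\De^{-1/2}$ and $v=1/a$. This gives
\begin{equation}\label{eq:dense}
P(G\mbox{ is disconnected})\le s^{-1/4}\qquad\mbox{if }\De\ge3\log s.
\end{equation}

Next we use Stein's method, with the coupling of \cite{Penrose2018,IJ}. Add a vertex at $1$, delete it together with its neighbours, and let $D_0'$ be the number of isolated vertices of the remaining graph. By the Mecke formula, $D_0'+1$ has the size-biased law of $D_0$. So the total variation distance between $D_0$ and a Poisson variable $Po(\Lam)$ is at most $E|D_0-D_0'|$; see \cite[Theorem 4.13]{Ross}. The expected number of isolated vertices that are deleted is $\De e^{-\De}$. In the notation of (\ref{eq:J}), the expected number of vertices that become isolated is at most
\[
\Xi=\int\big(e^{J(z)-\De}-e^{-\De}\big)\,\mu(dz).
\]
Thus
\begin{equation}\label{eq:stein}
d_{TV}(D_0,Po(\Lam))\le\De e^{-\De}+\Xi.
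\end{equation}
By convexity the integrand in $\Xi$ is at most $J(z)/\De$, so $\Xi\le\De$. Hence $\mathrm{Var}(D_0)=\Lam(1+ED_0'-ED_0)\le\Lam(1+\De)$. A connected graph has an isolated vertex only if it has exactly one vertex. Therefore
\begin{equation}\label{eq:sparse}
P(G\mbox{ is connected})\le P(D_0=0)+se^{-s}\le\frac{1+\De}{\Lam}+se^{-s}.
\end{equation}
By (\ref{eq:dense}) and (\ref{eq:sparse}), it remains to prove (i) when $\frac12\log s\le\De\le3\log s$.

We check (C1)--(C3) in this range. Take $K$ from Lemma~\ref{lem:twins} and $\zeta=\min\{1/12,1/(6K)\}$. Then (C1) holds. Choose $\ep>0$ with $(1-\ep)/p>2$, and take $A_0$ from Lemma~\ref{lem:iso}. Let $A\ge6A_0/\zeta$ be so large that $(1-\ep)/p\ge2+1/A$, and put $a=A/\De$. Then $I(v)\ge(2+1/A)\De$ for $A_0\De\le v\le s/2$, and (C3) follows from (\ref{eq:kappaI}). For $\zeta\De/2\le v\le A_0\De$, concavity between the points $\De/A$ and $A_0\De$ gives
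\[
I(v)\ge\De-\frac\De A+\frac{v-\De/A}{A_0}\ge\Big(1+\frac{\zeta}{2A_0}-\frac2A\Big)\De\ge\Big(1+\frac1A\Big)\De.
\]
So (C2) holds as well.

The rest of the proof of (i) uses only homogeneity and (C1)--(C3). By (C1),
\begin{equation}\label{eq:twinint}
\int_{T(1,3\zeta\De)}e^{-\delta(z)}\,\mu(dz)\le\int_0^\infty e^{-\rho}\,\frac{K\rho^2}{\De}\,d\rho=\frac{2K}{\De}.
\end{equation}
Outside $T(1,3\zeta\De)$, the integrand in $\Xi$ is at most $J(z)e^{-3\zeta\De}$. Hence $\Xi\le2K/\De+\De^2e^{-3\zeta\De}$, and (\ref{eq:stein}) gives
\[
|P(D_0=0)-e^{-\Lam}|\le C/\log s.
\]
If $\Lam\ge\log\log s$, then $e^{-\Lam}$ and the probability of connectivity are both at most $C/\log s$. If $\Lam\le\log\log s$, then by Theorem~\ref{thm:criterion}
\[
P(D_0=0,\ G\mbox{ is disconnected})\le C\Lam/\De+C\Lam\De e^{-c\De}\le C\,\frac{\log\log s}{\log s}.
\]
This proves (i).

For (ii), choose $r_0<r_1$ so that $\Lam=\log\log s$ at time $r_0$ and the mean degree is $3\log s$ at time $r_1$. With probability tending to one, the graph at time $r_0$ consists of one nontrivial component and at least one isolated vertex, and the graph at time $r_1$ is connected. This settles all times outside $[r_0,r_1]$. Let $\De$, $\Lam$ and $\delta$ refer to time $r_0$. By (\ref{eq:twinint}), the expected number of pairs of vertices that are both isolated at time $r_0$ and adjacent at time $r_1$ is at most
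\[
\Lam\int\phi^{r_1}(z)e^{-\delta(z)}\,\mu(dz)\le\Lam\left(\frac{2K}{\De}+3e^{-3\zeta\De}\log s\right)\to0.
\]
If there is no such pair, then throughout $[r_0,r_1]$ each of these vertices is either isolated or joined to the nontrivial component. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:window}}

Part (i) follows from (\ref{eq:sparse}). In (ii) we may assume $\De\le3\log s$, by (\ref{eq:dense}). Put $p=\max\{\varpi,1/2\}$ and choose $\ep'>0$ with $(1-2\ep')(1+\ep)>1$. Take $A\ge\max\{A_0(\ep'),1/\ep'\}$, $a=A/\De$ and $M=(A+3)\De$.

A vertex with no neighbour in a large component is either isolated or has a neighbour $x$ in a small component. Apply Lemma~\ref{lem:greedy} with $F_0=\{x\}$, $L=\De$, $v=1/a$ and $\ep'$ in place of $\ep$. With (\ref{eq:kappaI}) and the Mecke formula, this gives
\[
q_t(y)\le C\De^Ce^{-(1-2\ep')t\De}.
\]
Now apply Lemma~\ref{lem:merge} with $v=A\De$. By Lemma~\ref{lem:iso} and (\ref{eq:kappaI}), $k\ge(1-\ep')\De/p$. So $\theta_ak/2\ge(1-2\ep')\De/(2p)$ for large $s$. Since $2p\ge1$,
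\[
P(G\mbox{ is disconnected})\le E(N_1-1)_++\int q_1\,d\mu\le Cs\De^Ce^{-(1-2\ep')\De/(2p)}\to0.
\]

In (iii) we have $\phi_\chi\le p$ for every $\chi$, and the identity character gives the value $p$ in (\ref{eq:varpi}). So $\varpi=p$. Also $r_s=\De/(2ps)\le(1-\ep)s^{-1}\log s$. Each quarter of the circle contains $\lfloor s/(4\log s)\rfloor$ disjoint closed arcs of length $(1-\ep)s^{-1}\log s$. These are empty independently, each with probability $s^{-(1-\ep)}$. So with probability tending to one, the first and third quarters each contain an empty arc, and the second and fourth each contain a vertex. No edge passes over an empty arc, and hence $G$ is disconnected. \qed

\subsection{Proof of Theorem~\ref{thm:appl}}

(i) Suppose $\ell>2\int H$. By the proof of Theorem~\ref{thm:main}(i), it suffices to check (C1)--(C3) when $\frac12\log s\le\De\le3\log s$. We have $\De\sim2sr_s\int H$. As $H$ is not almost everywhere an indicator, $\int H^2<\int H$. By the Cauchy--Schwarz inequality,
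\[
u(\{x,z\})\ge2\De-\int\phi^2\,d\mu\ge(1+c)\De
\]
for large $s$. So (C1) holds with $K=0$ and $\zeta$ small.

Choose $b>0$ and a bounded set $E\subset\{H\ge b\}$ of measure greater than $2\int H$. Then $\phi\ge b\psi$, where $\psi(x)=\one\{\|x\|/r_s\in E\}$ has $\int\psi\,d\mu\ge(2+c)\De$ for large $s$. Apply (\ref{eq:kappaI}) to $\psi$ with $a=Ab/\De$, where $A\ge1/b$. This gives
\begin{equation}\label{eq:range}
\kappa(A/\De,v)\ge\Big(2+c-\frac1{Ab}\Big)\De\qquad\mbox{for }v\ge\frac{\De}{Ab}.
\end{equation}
For large $A$ this implies (C2) and (C3).

Now suppose that $H$ is nonincreasing and $\ell<2\int H$. For small $\ep>0$, choose $r_s$ with $\ell sr_s=(1-\ep)\log s$. Then $se^{-\De}\to0$. All edges have length at most $\ell r_s$, so the argument for Theorem~\ref{thm:window}(iii) shows that $P(G\mbox{ is connected})\to0$.

(ii) Take $\bX=\bT^d\times[1,\infty)$. The mean degree $\De(w)$ depends only on the weight $w$, and it is increasing in $w$. So $\De=\De(1)$. By concavity and by scaling,
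\[
\De(w)\le w\De\quad\mbox{and}\quad\De(w)\le c_0sr_s^dw^{d/\alpha},\qquad\mbox{where }c_0=\int_{\bR^d}E\big[1-e^{-\eta W|x|^{-\alpha}}\big]dx<\infty.
\]
For every $\ep>0$ we have $sP(W\le1+\ep)e^{-(1+\ep)\De}\le\Lam\le se^{-\De}$. Hence $\De\sim\log s$. It follows that $r_s\to0$ and $\De\sim c_0sr_s^d$. As $E[W^{d/\alpha}]<\infty$, we also have $\int\De(x)\,\mu(dx)=O(s\log s)$.

For given positions, $u(\{x,z\})$ is smallest when both weights equal $1$. For a point $x$ of weight $1$, the ratio $\De^{-1}\int\phi(x,\cdot)^2d\mu$ converges to a limit less than $1$. So (C1) holds with $K=0$, as in (i).

Choose $R$ so large that $\psi(x)=\one\{\|x\|\le Rr_s\}$ has mean degree at least $3\De$ on $\bT^d$. Whatever the weights, $\phi\ge b\psi$ with $b=1-e^{-\eta R^{-\alpha}}$. Averaging the functions $f,g$ in (\ref{eq:kappa}) over the weights gives admissible functions on $\bT^d$ with the same integrals. So (\ref{eq:range}) holds again, and with it (C2) and (C3). The bound in Theorem~\ref{thm:criterion} tends to zero, which completes the proof of Theorem~\ref{thm:appl}. \qed

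\end{document}
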